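\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\moyn}[1]{{\left\langle #1\right\rangle^{(n)}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the upper bound $3/4$ for the volume exponent
of directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The mathematical study of directed polymers in a random environment goes back
to Imbrie and Spencer \cite{imbrie-spencer}. This note concerns the Gaussian
model of Petermann \cite{petermann} and Mejane \cite{mejane}. Under $\dP$, the
walk $(S_k)_{k\geq 0}$ starts at $0\in\dR^d$ and its steps are independent
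standard Gaussian vectors. Under another probability $P$, the environment
$(g(k,x),\ k\geq 1,\ x\in\dR^d)$ is a measurable centred Gaussian field with
$$E\big(g(i,x)\,g(j,y)\big)=\delta_{ij}\,\Gamma(x-y)\,,$$
the function $\Gamma$ being bounded and integrable. We put
$\sigma^2=\Gamma(0)$, and write $\dE$ and $E$ for the expectations under $\dP$
and $P$.

Given $\beta>0$ and $n\geq 1$, the energy of the path $S=(S_1,\ldots,S_n)$, the
partition function and the Gibbs measure are
$$H(S)=\beta\sum_{i=1}^n g(i,S_i)\,,\qquad Z_n=\dE\big(e^{H(S)}\big)\,,\qquad
\moyn{f}=\frac{\dE\big(f(S)\,e^{H(S)}\big)}{Z_n}\,.$$
With $|x|=\max_i|x_i|$, let
$$p_n(a)=\moyn{\ind_{\{\max_{k\leq n}|S_k|\geq a\}}}\,.$$
The volume exponent $\xi$ of Piza \cite{piza} is the infimum of those
$\alpha>0$ for which $p_n(n^\alpha)\to 0$ in $P$-probability.

For $d=1$ and an exponential covariance, Petermann showed that $\xi\geq 3/5$.
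In the other direction, Mejane \cite[Theorem 4.1]{mejane} proved that for every
$d\geq 1$ and $\beta>0$,
\begin{equation}\label{result}
\forall\,\alpha>\frac34\,,\qquad
p_n(n^\alpha)\xrightarrow[n\to\infty]{}0\quad P\mbox{-almost surely,}
\end{equation}
so that $\xi\leq 3/4$. He bounds the expected logarithm of the Gibbs
probability of a box by shifting the walk. He then shows that this logarithm is
close to its mean, using It\^o's formula, exponential inequalities of Carmona
and Hu \cite{carmona-hu}, the martingale decomposition of Comets, Shiga and
Yoshida \cite{comets} and a deviation estimate of Lesigne and Voln\'y
\cite{lesigne}. Finally he sums over a tiling of $\dR^d$. The shortest proof we
know of is Lacoin's \cite[Proposition 1.9 and Section 4.3]{lacoin}, written for
the Brownian polymer. It uses half-spaces instead of boxes, and it controls the
logarithms by a concentration inequality for continuous martingales. (For the
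exponent $3/4$ at zero temperature, again derived from concentration, see
\cite{newman-piza,dembin}.)

We give a proof of (\ref{result}) which uses nothing beyond elementary
properties of Gaussian variables and the inequalities of Jensen and
Cauchy--Schwarz. The idea is to average the power $1/\sqrt n$ of the Gibbs
probability instead of its logarithm. This power dominates the probability
itself, so a bound on its mean already finishes the proof. There is nothing to
centre, no exceptional set of environments to remove, and no constrained
partition function whose fluctuations must be controlled. Martingales,
stochastic calculus and quoted concentration theorems are not needed.

The tools themselves are known. The shift is Mejane's, and half-spaces are used
as in \cite{lacoin}. Fractional moments are familiar from the study of strong
disorder \cite{carmona-hu,comets}. Our one lemma is a moment form of the
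Gaussian concentration of $\log Z_n$ (see \cite{carmona-hu2} for the lattice
model), and we prove it by the rotation of Maurey and Pisier \cite{pisier}. Our
contribution is the short route by which these tools give (\ref{result}).

The proof has three steps:
\begin{itemize}
\item Section 2 bounds the product of the moments of $Z_n$ of orders $\theta$
and $-\theta$.
\item Section 3 deduces an estimate for the position of the polymer at one time.
\item Section 4 adds up these estimates to obtain (\ref{result}).
\end{itemize}

\section{Preliminary: A moment inequality}

We regard $H$ as a centred Gaussian field indexed by $(\dR^d)^n$. Its variance
at every point is $\beta^2\sigma^2n$.

\begin{lem}\label{moments}
For all $n\geq 1$ and $\theta>0$,
$$E\big(Z_n^{\theta}\big)\,E\big(Z_n^{-\theta}\big)\leq
e^{\pi^2\beta^2\sigma^2\theta^2n/8}\,.$$
\end{lem}

\begin{proof}
Let $\tilde H$ be an independent copy of $H$, also averaged by $E$, and set
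$$H_t=H\cos t+\tilde H\sin t\,,\qquad H_t'=-H\sin t+\tilde H\cos t\,.$$
For each $t$, the Gaussian pair $(H_t,H'_t)$ has the same covariance as
$(H,\tilde H)$, so $H_t$ and $H_t'$ are independent copies of $H$. Let
$Z(t)=\dE(e^{H_t(S)})$ and let $\langle\cdot\rangle_t$ be the Gibbs measure with
energy $H_t$.\footnote{No regularity of the field is needed. By Fubini's theorem
and the law of large numbers, for almost every sample $(s^j)_{j\geq1}$ of
independent walks, $Z(t)$ is the $P$-almost sure limit of
$\frac1m\sum_{j\leq m}e^{H_t(s^j)}$. Thus a partition function is, up to a null
set, a measurable function of its field, and its law depends only on the
finite-dimensional laws of that field.}
Almost surely, $Z(\cdot)$ is positive and continuously differentiable with
$\frac{d}{dt}\log Z(t)=\langle H_t'\rangle_t$, because $e^{H_t}$ and
$|H'_t|e^{H_t}$ are dominated by $e^{2|H|+2|\tilde H|}$, which is
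$P\otimes\dP$-integrable. Hence, by Jensen's inequality,
$$\left(\frac{Z(\pi/2)}{Z(0)}\right)^{\theta}
=\exp\left(\frac2\pi\int_0^{\pi/2}
\Big\langle\frac{\pi\theta}{2}H'_t\Big\rangle_t\,dt\right)
\leq\frac2\pi\int_0^{\pi/2}
\big\langle e^{\pi\theta H_t'/2}\big\rangle_t\,dt\,.$$
The left side has mean $E(Z_n^\theta)\,E(Z_n^{-\theta})$, since $Z(\pi/2)$ and
$Z(0)$ are independent copies of $Z_n$. On the right, $H'_t$ is independent of
the probability measure $\langle\cdot\rangle_t$. Integrating over $H_t'$ first
gives
$E\langle e^{\pi\theta H_t'/2}\rangle_t=e^{\pi^2\beta^2\sigma^2\theta^2n/8}$
for every $t$.
\end{proof}

\section{An estimate at a fixed time}

We write $x\cdot y$ for the scalar product of $\dR^d$ and $\|x\|$ for the
Euclidean norm.

\begin{prop}\label{fixed}
Let $1\leq k\leq n$ and let $u\in\dR^d$ with $\|u\|=1$. For all $a>0$ and
$\theta>0$,
$$E\left[\Big(\moyn{\ind_{\{u\cdot S_k\geq a\}}}\Big)^{\theta}\right]
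\leq\exp\left(-\frac{\theta a^2}{2n}
+\frac{\pi^2\beta^2\sigma^2\theta^2n}{4}\right).$$
\end{prop}

\begin{proof}
Put $\lambda=au/n$ and $M=e^{\lambda\cdot S_k-k\|\lambda\|^2/2}$. Weighting
$\dP$ by $M$ translates each of the first $k$ Gaussian steps by $\lambda$, so
$$Z_n^*:=\dE\big(Me^{H(S)}\big)
=\dE\Big(e^{\beta\sum_{i=1}^n g(i,\,S_i+(i\wedge k)\lambda)}\Big)\,.$$
The field $g(i,x+(i\wedge k)\lambda)$ has the same covariance as $g$, hence
$Z_n^*$ has the law of $Z_n$. Moreover $M\geq e^{a^2/(2n)}$ when
$u\cdot S_k\geq a$, so that
$$\moyn{\ind_{\{u\cdot S_k\geq a\}}}\leq e^{-a^2/(2n)}\,\frac{Z_n^*}{Z_n}\,.$$
Raise this to the power $\theta$. The claim follows because, by the
Cauchy--Schwarz inequality and Lemma \ref{moments},
\[
E\big[(Z_n^*/Z_n)^\theta\big]
\leq\Big(E\big(Z_n^{2\theta}\big)\,E\big(Z_n^{-2\theta}\big)\Big)^{1/2}
\leq e^{\pi^2\beta^2\sigma^2\theta^2n/4}\,.\qedhere
\]
\end{proof}

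\section{Passing to the maximum}

\begin{thm}[Mejane]\label{max}
Let $d\geq 1$, $\beta>0$ and $\alpha>\frac34$. Then, $P$-almost surely,
$$\moyn{\ind_{\{\max_{k\leq n}|S_k|\geq n^\alpha\}}}
\xrightarrow[n\to\infty]{}0\,.$$
\end{thm}

\begin{proof}
The event $\{\max_{k\leq n}|S_k|\geq a\}$, for $a>0$, is the union of the $2dn$
events $\{u\cdot S_k\geq a\}$, where $1\leq k\leq n$ and $u$ or $-u$ is a
coordinate vector. For $0<\theta\leq 1$, the map $x\mapsto x^\theta$ is
increasing and subadditive, and $x\leq x^\theta$ on $[0,1]$. Proposition
\ref{fixed} therefore gives
\begin{equation}\label{tail}
E\big(p_n(a)\big)\leq E\big(p_n(a)^\theta\big)
\leq 2dn\,\exp\left(-\frac{\theta a^2}{2n}
+\frac{\pi^2\beta^2\sigma^2\theta^2n}{4}\right).
\end{equation}
With $a=n^\alpha$ and $\theta=n^{-1/2}$, we get
$$E\Big(\sum_{n\geq 1}p_n(n^\alpha)\Big)
\leq 2d\,e^{\pi^2\beta^2\sigma^2/4}\sum_{n\geq 1}
n\,\exp\Big(-\frac12\,n^{2\alpha-3/2}\Big)<\infty\,.$$
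So the series $\sum_n p_n(n^\alpha)$ converges almost surely, and its terms tend
to $0$.
\end{proof}

\begin{rem}
The integrability of $\Gamma$ was not used. Inequality (\ref{tail}) also gives
two sharper statements.
\begin{itemize}
\item With $\theta=n^{-1/2}$, the variables
$n^{-3}\exp(\frac12n^{2\alpha-3/2})\,p_n(n^\alpha)^{\theta}$ have summable
means, so almost surely they are eventually at most $1$. In other words, for
large $n$,
$$\log p_n(n^\alpha)\leq-\frac12\,n^{2\alpha-1}+3\sqrt n\,\log n\,.$$
The proof in \cite{mejane} yields this rate with an error $O(n^\nu)$, for any
$\nu>1/2$.
\item If $0<a\leq\pi\beta\sigma n$, the choice $\theta=a^2/(\pi\beta\sigma n)^2$
gives
$$E\big(p_n(a)\big)\leq
2dn\,\exp\left(-\frac{a^4}{4\pi^2\beta^2\sigma^2n^3}\right).$$
Hence, for $\sigma>0$, Theorem \ref{max} remains true with $n^\alpha$ replaced
by $Cn^{3/4}(\log n)^{1/4}$, for any $C>(8\pi^2\beta^2\sigma^2)^{1/4}$.
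\end{itemize}
\end{rem}

\end{document}
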